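\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\fB}{\mathfrak B}
\newcommand{\la}{\lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\gperp}{{[\perp]}}
\newcommand{\product}{[\cdot\,,\cdot]}
\newcommand{\sap}{\sigma_{ap}}
\newcommand{\ran}{\operatorname{ran}}
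\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\LARGE\bf Normal operators in Krein spaces\\[2mm] on sets of positive type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}\hrule\vspace{.3cm}
\noindent{\bf Abstract}

\vspace{.3cm}\noindent
We study a bounded normal operator $N$ in a Krein space on a domain of positive type, with no assumption on its adjoint $N^+$. The maximal spectral subspaces always exist, are uniformly positive and generate a spectral measure. The defect $d=\dim\big(\ker(N^+-\ol\la)/\ker(N-\la)\big)$ is constant on the domain. The measure is a local spectral function exactly when $d=0$. It still splits off the approximate point spectrum when $d<\infty$, and this can fail completely when $d=\infty$. In particular, positive type does not imply two-sided positive type, which answers a question of F.~Philipp. We also obtain a local spectral function with critical points on domains of type $\pi_+$.
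\vspace{.4cm}\hrule

\section{Introduction}
A bounded selfadjoint operator in a Krein space behaves near a spectral point of positive type like a selfadjoint operator in a Hilbert space. These points were introduced by Lancaster, Markus and Matsaev \cite{lamm}, and the corresponding local spectral function was constructed by Langer, Markus and Matsaev \cite{lmm}. The theory was extended to the larger class of points of type $\pi_+$, which is stable under compact perturbations, in \cite{ajt,pt}.

For normal operators most results rest on global hypotheses. Spectral functions or functional calculi are available in Pontryagin spaces \cite{ls} and for definitizable normal operators \cite{k1,k2}, and compact perturbations of fundamentally reducible normal operators were studied in \cite{aj}. Philipp, Strauss and Trunk \cite{pst} obtained a local spectral function on rectangles of positive type, provided that $\Re N$ and $\Im N$ have real spectra and the resolvent of $\Im N$ has growth of finite order.

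The closest earlier work is Philipp's paper \cite{p}, where the hypothesis is purely local. It is proved there that $N$ has a local spectral function of positive type on a set $\cS$ of \emph{two-sided} positive type, which means that $\cS$ is of positive type for $N$ and the conjugate set is of positive type for $N^+$. The paper asks whether the second requirement follows from the first, that is, whether $\sigma_+(N)=\sigma_{++}(N)$, and confirms this for spectral sets and in Pontryagin spaces. We are not aware of later progress on this question.

Here we drop the requirement on $N^+$ and determine what remains true. The outcome is governed by the \emph{defect}
$$
d(\la)=\dim\big(\ker(N^+-\ol\la)/\ker(N-\la)\big),
$$
which turns out to be constant on each connected set $\cS$ of positive type (Theorem \ref{t:defect}). Our main result, Theorem \ref{t:main}, provides on \emph{every} set of positive type a spectral measure $E$ whose values on compact sets project onto the maximal spectral subspaces of $N$, and it shows that these subspaces are uniformly positive. If $\cS$ is a domain, there are three cases.
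\begin{itemize}
\item If $d=0$, then $E$ is a local spectral function. Thus the hypothesis on $N^+$ in \cite{p} reduces to an equality of two kernels at a single point. For instance, it suffices that $\cS$ meets $\rho(N)$.
\item If $0<d<\infty$, no local spectral function exists. Nevertheless, for $\la$ in the interior of $\Delta$ the part of $N-\la$ in $(I-E(\Delta))\cH$ is an injective Fredholm operator of index $-d$.
\item If $d=\infty$, it can happen that $E=0$ although $\cS$ contains spectral points of positive type (Theorem \ref{t:counter}).
\end{itemize}
All values of $d$ occur, so Philipp's question has a negative answer. We then weaken positive type to type $\pi_+$ and again obtain a necessary and sufficient condition for the existence of a local spectral function, now with a discrete set of critical points (Theorem \ref{t:pi}). The main theorem of \cite{p} is used in our proofs and is recalled as Theorem \ref{t:p}.

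Section \ref{s:defect} contains the definitions and the constancy of the defect. The spectral measure is constructed in section \ref{s:main}, the counterexamples are given in section \ref{s:ex}, and section \ref{s:pi} treats sets of type $\pi_+$.

\section{Spectral points of positive type and their defect}\label{s:defect}
Let $(\cH,\product)$ be a Krein space, see \cite{ai,b}. We fix a fundamental symmetry $J$ and the Hilbert space inner product $(x,y)=[Jx,y]$. The symbols $\|\cdot\|$, $\perp$, $\oplus$, $\ominus$ and $T^*$ refer to this inner product, while $\cL^\gperp=(J\cL)^\perp$ and $T^+=JT^*J$ refer to $\product$. Operators are bounded and subspaces are closed. We write $T\gg0$ if $T\ge\delta I$ for some $\delta>0$. A subspace $\cL$ is \emph{uniformly positive} if $[x,x]\ge\delta\|x\|^2$ on $\cL$ for some $\delta>0$; it is then the range of a unique $\product$-selfadjoint projection. A \emph{domain} is a non-empty connected open subset of $\C$, and $B_r(\la)$ is the open disk of radius $r$ around $\la$.

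In the whole paper $N$ is a normal operator in $\cH$, so that $NN^+=N^+N$. We put
$$
\cK_\la:=\ker(N-\la),\qquad \cK_\la^+:=\ker(N^+-\ol\la).
$$
Both subspaces are invariant under $N$ and $N^+$, and $\ol{\ran(N-\la)}=(\cK_\la^+)^\gperp$. An \emph{approximate eigensequence} for $N-\la$ is a sequence of unit vectors $x_n$ with $(N-\la)x_n\to0$. The points $\la$ which admit one form the set $\sap(N)$.

\begin{defn}
Let $\Omega_+(N)$ be the set of all $\la\in\C$ such that $\liminf_n[x_n,x_n]>0$ for every approximate eigensequence $(x_n)$ for $N-\la$. A set $\cS$ is \emph{of positive type} if $\cS\subset\Omega_+(N)$, and \emph{of two-sided positive type} if in addition $\ol\la\in\Omega_+(N^+)$ for all $\la\in\cS$. We put
$$
\sigma_+(N):=\Omega_+(N)\cap\sap(N),\qquad
\sigma_{++}(N):=\{\la\in\sigma_+(N):\ol\la\in\sigma_+(N^+)\}.
$$
\end{defn}

These are the notions of \cite{p}, see Remark 2.14 there (we use the numbering of the arXiv version). For a Borel set $\cS$ let $\fB(\cS)$ consist of the bounded Borel sets with closure in $\cS$. Since $\sigma(N)$ is compact, nothing is lost by the restriction to bounded sets.

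\begin{defn}
A \emph{local spectral function} for $N$ on $\cS$ is a mapping $E$ from $\fB(\cS)$ to the bounded projections in $\cH$ with the following properties.
\begin{itemize}
\item[(S1)] $E(\Delta_1\cap\Delta_2)=E(\Delta_1)E(\Delta_2)$.
\item[(S2)] $E$ is countably additive on $\fB(\cS)$ in the strong operator topology.
\item[(S3)] $E(\Delta)$ commutes with every operator that commutes with $N$.
\item[(S4)] $\sigma(N|E(\Delta)\cH)\subset\ol{\sigma(N)\cap\Delta}$.
\item[(S5)] $\sigma(N|(I-E(\Delta))\cH)\subset\ol{\sigma(N)\setminus\Delta}$.
\end{itemize}
It is \emph{of positive type} if also
\begin{itemize}
\item[(S6)] $E(\Delta)\cH$ is uniformly positive.
\end{itemize}
\end{defn}

For a compact set $K$, the \emph{maximal spectral subspace} $\cL_K$ is the largest $N$-invariant subspace $\cL$ with $\sigma(N|\cL)\subset K$, if there is a largest one.

\begin{thm}[{\cite[Theorem 3.1, Lemmas 2.8 and 2.10]{p}}]\label{t:p}
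On a Borel set of two-sided positive type, $N$ has a local spectral function $E$ of positive type. Its values are $\product$-selfadjoint, and $E(K)\cH=\cL_K$ for compact $K$. Conversely, an open set on which $N$ has a local spectral function of positive type is of two-sided positive type.
\end{thm}

The first part of the next lemma is a standard reformulation of the definition. The estimate \eqref{e:dom} is a quantitative form of \cite[Lemma 2.11(i)]{p}.

\begin{lem}\label{l:basic}
A point $\la$ belongs to $\Omega_+(N)$ if and only if $J+b(N-\la)^*(N-\la)\gg0$ for some $b>0$. The set $\Omega_+(N)$ is open. For each compact $K\subset\Omega_+(N)$ there are $\delta,b,C>0$ such that for all $\la\in K$ and $x\in\cH$
\begin{align}
\delta\|x\|^2&\le[x,x]+b\|(N-\la)x\|^2,\label{e:pos}\\
\|(N^+-\ol\la)x\|&\le C\|(N-\la)x\|.\label{e:dom}
\end{align}
In particular, $\cK_\la$ is uniformly positive and $\cK_\la\subset\cK_\la^+$.
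\end{lem}
\begin{proof}
The condition is clearly sufficient. If it fails, there are unit vectors $x_n$ with $[x_n,x_n]+n\|(N-\la)x_n\|^2<1/n$. As $[x_n,x_n]\ge-1$, they form an approximate eigensequence, and $\limsup_n[x_n,x_n]\le0$. The condition persists when $b$ is increased and when $\la$ is slightly moved. This gives openness and, by compactness, \eqref{e:pos}.

For $y=(N^+-\ol\la)x$ normality yields $[y,y]=[(N-\la)x,(N-\la)x]$ and $(N-\la)y=(N^+-\ol\la)(N-\la)x$. Applying \eqref{e:pos} to $y$ we get
$$
\delta\|y\|^2\le\big(1+b\|N^+-\ol\la\|^2\big)\|(N-\la)x\|^2,
$$
and \eqref{e:dom} follows.
\end{proof}

\begin{defn}
For $\la\in\Omega_+(N)$ let $\cD_\la:=\cK_\la^+\ominus\cK_\la$. The Hilbert space dimension $d(\la):=\dim\cD_\la$ is called the \emph{defect} of $N$ at $\la$.
\end{defn}

The inequality \eqref{e:dom} can be reversed on the subspace
$$
\cH_\la:=\{x\in\cH:(N-\la)x\perp\cD_\la\},
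$$
whose codimension is at most $d(\la)$. It is essential that the resulting constant is locally uniform in $\la$.

\begin{lem}\label{l:reverse}
For each compact $K\subset\Omega_+(N)$ there are $\delta,b'>0$ such that
\begin{equation}\label{e:rev}
\delta\|x\|^2\le[x,x]+b'\|(N^+-\ol\la)x\|^2\qquad\text{for all }\la\in K,\ x\in\cH_\la.
\end{equation}
\end{lem}
\begin{proof}
Take $\delta,b,C$ from Lemma \ref{l:basic}, and let $P$ be the $\product$-selfadjoint projection onto $\cK_\la$. From $\delta\|Pu\|^2\le[Pu,Pu]=[Pu,u]$ we see that $\|P\|\le\delta^{-1}$. Let $x\in\cH_\la$, $y:=(N-\la)x$ and $w:=(I-P)Jy$. Then
$$
w\in\cK_\la^\gperp=J\cD_\la\oplus\ol{\ran(N-\la)}.
$$
Let $w_1$ be the second component of $w$, so that $\|w_1\|\le(1+\delta^{-1})\|y\|$. The vector $y$ is $\product$-orthogonal to $\cK_\la\subset\cK_\la^+$, and also to $J\cD_\la$ because $x\in\cH_\la$. Hence $\|y\|^2=[y,Jy]=[y,w_1]$.

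For $u\in\cH$, normality and \eqref{e:dom} give
$$
\big|[y,(N-\la)u]\big|=\big|[(N^+-\ol\la)x,(N^+-\ol\la)u]\big|\le C\|(N^+-\ol\la)x\|\,\|(N-\la)u\|.
$$
By continuity, $|[y,w_1]|\le C\|(N^+-\ol\la)x\|\,\|w_1\|$. Therefore $\|y\|\le C(1+\delta^{-1})\|(N^+-\ol\la)x\|$, and we insert this into \eqref{e:pos}.
\end{proof}

Outside $\sap(N)$ the defect is the codimension of $\ran(N-\la)$, which is classically known to be locally constant. The following theorem carries this across $\sigma_+(N)$, where the range need not be closed. The neutral vectors $(N-\mu)u$, $u\in\cK_\mu^+$, in its proof were already used in the proof of \cite[Theorem 4.1]{p}.

\begin{thm}\label{t:defect}
The defect is constant on each component of $\Omega_+(N)$. For $\la\in\Omega_+(N)$ the following statements are equivalent.
\begin{itemize}
\item[\rm(a)] $d(\la)=0$.
\item[\rm(b)] $\ol\la\in\Omega_+(N^+)$.
\item[\rm(c)] $\cK_\la^+$ is non-degenerate, i.e.\ $\cK_\la^+\cap(\cK_\la^+)^\gperp=\{0\}$.
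\end{itemize}
\end{thm}
\begin{proof}
Let $K\subset\Omega_+(N)$ be a closed disk, take $\delta,b'$ from Lemma \ref{l:reverse}, and let $\la,\mu\in K$ with $b'|\la-\mu|^2<\delta$. For $u\in\cD_\mu$ the vector $x:=(N-\mu)u$ lies in $\cK_\mu^+$. Thus
$$
[x,x]=[u,(N^+-\ol\mu)x]=0\qquad\text{and}\qquad(N^+-\ol\la)x=(\ol\mu-\ol\la)x.
$$
If $x\in\cH_\la$, then \eqref{e:rev} forces $x=0$, and so $u\in\cK_\mu\cap\cD_\mu=\{0\}$. In other words, if $\Pi$ is the orthogonal projection onto $\cD_\la$, then $\Pi(N-\la)(N-\mu)$ maps $\cD_\mu$ injectively into $\cD_\la$. Hence $d(\mu)\le d(\la)$. The roles of $\la$ and $\mu$ can be exchanged, so $d$ is locally constant.

If (a) holds, then $\cH_\la=\cH$, and \eqref{e:rev} gives (b). If (b) holds, then $\cK_\la^+$ is positive, which gives (c). Finally, $(N-\la)\cK_\la^+\subset\cK_\la^+\cap(\cK_\la^+)^\gperp$, so (c) implies $\cK_\la^+\subset\cK_\la$.
\end{proof}

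\begin{cor}\label{c:two}
The set $\sigma_{++}(N)$ is open and closed in $\sigma_+(N)$. A connected set $\cS$ of positive type is of two-sided positive type in each of the following cases.
\begin{itemize}
\item[\rm(a)] For some $\la\in\cS$ the number $\ol\la$ is not an eigenvalue of $N^+$.
\item[\rm(b)] $\cS$ is not contained in the interior of $\sigma(N)$.
\item[\rm(c)] $\Re N=\frac12(N+N^+)$ and $\Im N=\frac1{2i}(N-N^+)$ have real spectra.
\end{itemize}
\end{cor}
\begin{proof}
By \eqref{e:dom} and Theorem \ref{t:defect} we have $\sigma_{++}(N)=\{\la\in\sigma_+(N):d(\la)=0\}$, which proves the first claim. Case (a) is clear. In case (b) the component of $\Omega_+(N)$ containing $\cS$ meets $\rho(N)$, so (a) applies to it. In case (c) suppose that $d(\la)>0$. Then $\cM:=\ol{(N-\la)\cK_\la^+}\subset\cK_\la^+$ is non-zero, neutral and $N$-invariant. Pick $\nu\in\sap(N|\cM)$. The numbers $\frac12(\nu+\ol\la)\in\sigma(\Re N)$ and $\frac1{2i}(\nu-\ol\la)\in\sigma(\Im N)$ are real, whence $\nu=\la$. This is impossible since $\cM$ is neutral and $\la\in\Omega_+(N)$.
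\end{proof}

Together with Theorem \ref{t:p}, case (c) removes the growth condition from the main theorem of \cite{pst}.

\section{The spectral function on sets of positive type}\label{s:main}
This section is devoted to the proof of the following theorem.

\begin{thm}\label{t:main}
Let $N$ be a bounded normal operator in a Krein space $\cH$, and let $\cS$ be a Borel set of positive type.
\begin{itemize}
\item[\rm(i)] The maximal spectral subspace $\cL_K$ exists for every compact $K\subset\cS$. There is a unique mapping $E$ from $\fB(\cS)$ to the $\product$-selfadjoint projections which satisfies {\rm(S1)}, {\rm(S2)} and $E(K)\cH=\cL_K$ for compact $K$. It satisfies {\rm(S4)} and {\rm(S6)}, and each $E(\Delta)\cH$ is invariant under all operators that commute with $N$.
\item[\rm(ii)] If the defect is finite on $\cS$, then for all $\Delta\in\fB(\cS)$
\begin{equation}\label{e:S5}
\sap\big(N|(I-E(\Delta))\cH\big)\subset\ol{\sap(N)\setminus\Delta}.
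\end{equation}
For $\la$ in the interior of $\Delta$, the operator $(N-\la)|(I-E(\Delta))\cH$ is injective and Fredholm of index $-d(\la)$.
\item[\rm(iii)] If the defect is zero on $\cS$, then $E$ is a local spectral function of positive type. Conversely, if $\cS$ is open and $N$ has any local spectral function on $\cS$, then the defect is zero on $\cS$.
\end{itemize}
If $\cS$ is connected, the assumptions on the defect need only be checked at one point of $\cS$.
\end{thm}

We prepare the proof with three lemmas. The first one uses the description of spectral subspaces by local resolvents, see \cite{ln}. The idea of exploiting an inequality like \eqref{e:dom} through the non-holomorphic factor $N^+-\ol z$ comes from Putinar's work on hyponormal operators \cite{pu}.

\begin{lem}\label{l:max}
For each compact $K\subset\Omega_+(N)$ the maximal spectral subspace $\cL_K$ exists. It is invariant under all operators that commute with $N$.
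\end{lem}
\begin{proof}
Let $\cL$ be the linear manifold of all $x$ for which there is a holomorphic function $f:\C\setminus K\to\cH$ with $(N-z)f(z)=x$. Let $x,f$ be such a pair and $\ol{B_r(z_0)}\subset\Omega_+(N)\setminus K$. On the boundary of this disk we have $\ol z=\ol{z_0}+r^2/(z-z_0)$, so Cauchy's formula gives
$$
\oint_{|z-z_0|=r}(N^+-\ol z)f(z)\,dz=-2\pi i\,r^2f(z_0).
$$
By \eqref{e:dom} the integrand has norm at most $C\|x\|$, hence $\|f(z_0)\|\le C\|x\|/r$. Thus for each compact $M\subset\Omega_+(N)\setminus K$ there is a constant $C_M$, independent of $x$ and $f$, with
\begin{equation}\label{e:loc}
\sup_{z\in M}\|f(z)\|\le C_M\|x\|.
\end{equation}
Choose a bounded open set $V\supset K$ with $\ol V\subset\Omega_+(N)$. Since $f(z)=(N-z)^{-1}x\to0$ as $z\to\infty$, the maximum principle bounds $\|f\|$ on $\C\setminus V$ by its maximum on $\partial V$. So \eqref{e:loc} holds for all compact $M\subset\C\setminus K$.

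It follows that $f=f_x$ is uniquely determined by $x$, and that $\cL$ is closed. If $BN=NB$ and $x\in\cL$, then $Bx\in\cL$ and $f_{Bx}=Bf_x$. Fix $z\notin K$. The function $g(w)=(f_x(w)-f_x(z))/(w-z)$ is holomorphic on $\C\setminus K$ and satisfies $(N-w)g(w)=f_x(z)$. Hence $f_x(z)\in\cL$. As $f_{(N-z)x}(z)=(N-z)f_x(z)=x$, the map $x\mapsto f_x(z)$ is the inverse of $(N-z)|\cL$. Thus $\sigma(N|\cL)\subset K$. Finally, if $\cM$ is $N$-invariant with $\sigma(N|\cM)\subset K$, the resolvent of $N|\cM$ shows that $\cM\subset\cL$.
\end{proof}

We do not yet know that $\cL_K$ is a Krein space, so the next lemma has to allow degenerate inner products. For $S=T$ it follows from \cite{lmm}, and for invertible $G$ from \cite[Theorem 4.1]{p}. We use the projection property of the approximate point spectrum \cite{bu,sz}: if $A_1,A_2$ are commuting operators in a Hilbert space and $s_1\in\sap(A_1)$, then there are $s_2\in\C$ and unit vectors $x_n$ with $(A_j-s_j)x_n\to0$ for $j=1,2$.

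\begin{lem}\label{l:fourier}
Let $G=G^*$, $S$ and $T$ be operators in a Hilbert space with $ST=TS$ and $GS=T^*G$. Assume that for each $\la\in\C$ there is $b>0$ with $G+b(S-\la)^*(S-\la)\gg0$. Then $G\gg0$.
\end{lem}
\begin{proof}
Write $[x,y]=(Gx,y)$. By compactness, and since $\|(S-\la)x\|\ge\|x\|$ for large $|\la|$, there are $\delta,b>0$ such that
\begin{equation}\label{e:global}
\delta\|y\|^2\le[y,y]+b\|(S-\la)y\|^2\qquad\text{for all $y$ and all }\la\in\C.
\end{equation}
The operators $A_1=\frac12(S+T)$ and $A_2=\frac1{2i}(S-T)$ commute and are symmetric with respect to $\product$. Let $s_1\in\sap(A_1)$ and choose $s_2$ and $(x_n)$ by the projection property. Then $(S-s_1-is_2)x_n\to0$, so $\liminf_n[x_n,x_n]\ge\delta$. Since $[A_1x_n,x_n]$ is real, $s_1$ is real. Thus $\partial\sigma(A_1)\subset\R$ and therefore $\sigma(A_1)\subset\R$. In the same way $\sigma(A_2)\subset\R$.

Consequently the operators $U(t)=\exp(it_1A_1+it_2A_2)$, $t\in\R^2$, preserve $\product$, and the spectral radius formula gives $\|U(t)\|=O(e^{\eta|t|})$ for each $\eta>0$. Fix $\veps>0$ with $b\veps^2=\delta/2$ and put
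$$
w(t):=\exp\big(-\veps\sqrt{1+|t|^2}\big),\qquad u(t):=w(t)U(t)x,\qquad v(t):=i(\partial_1w+i\partial_2w)(t)\,U(t)x.
$$
The function $u$ and its first derivatives decay exponentially, and $\|v(t)\|\le\veps\|u(t)\|$. From $\partial_ju=iA_ju+(\partial_jw)Ux$ we obtain for the Fourier transforms
$$
(S-s_1-is_2)\wh u(s)=\wh v(s),\qquad s\in\R^2.
$$
We apply \eqref{e:global} with $y=\wh u(s)$ and $\la=s_1+is_2$ and integrate over $s$. Plancherel's theorem yields
$$
\delta\|u\|_{L^2}^2\le\int_{\R^2}[u(t),u(t)]\,dt+b\|v\|_{L^2}^2\le\|w\|_{L^2}^2\,[x,x]+\frac\delta2\|u\|_{L^2}^2.
$$
Since $\|U(t)x\|\ge e^{-|t|(\|A_1\|+\|A_2\|)}\|x\|$, we have $\|u\|_{L^2}\ge c\|x\|$ with $c>0$ independent of $x$. Hence $G\gg0$.
\end{proof}

\begin{lem}\label{l:finite}
Let $U$ be an open disk of positive type on which the defect $d$ is finite. Assume that there is no $N$-invariant subspace $\cM\ne\{0\}$ with $\sigma(N|\cM)\subset U$. Then $U\cap\sap(N)=\varnothing$.
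\end{lem}
\begin{proof}
The plan is to remove the defect by passing to a quotient space. By assumption $N$ has no eigenvalue in $U$. For $\mu,z\in U$ the $N$-invariant space $\cK_\mu^+$ therefore has dimension $d$, and $N-z$ maps it onto itself. In particular $\cK_\mu^+\subset\ran(N-z)\subset(\cK_z^+)^\gperp$. Fix $\la\in U$ and let $\cI$ be the closed linear span of all $\cK_\mu^+$ with $\mu\in U\setminus\{\la\}$. Then $\cI$ is neutral and invariant under $N$ and $N^+$. For $z\in U$ the operator $(N-z)|\cI$ has dense range and is bounded below by \eqref{e:pos}. Hence
\begin{equation}\label{e:I1}
U\subset\rho(N|\cI).
\end{equation}

The operator $R:=(N^+-\ol\la)|\cI$ has dense range as well. By \eqref{e:rev} it is bounded below on $\cI\cap\cH_\la$, which has finite codimension in $\cI$. So $R$ is a surjective Fredholm operator. For $\mu\neq\la$ close to $\la$ the operator $(N^+-\ol\mu)|\cI$ is surjective and has the same index as $R$, and its kernel is $\cK_\mu^+$. Thus $\dim\ker R=d$, and we have shown that
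\begin{equation}\label{e:I2}
(N^+-\ol\la)\cI=\cI\qquad\text{and}\qquad\cK_\la^+\subset\cI.
\end{equation}

The quotient $\wh\cH:=\cI^\gperp/\cI$ is a Krein space, because it can be identified with the $J$-invariant subspace $(\cI\oplus J\cI)^\perp$. In it $N$ induces a normal operator $\wh N$, whose adjoint is induced by $N^+$. Let $(\wh x_n)$ be an approximate eigensequence for $\wh N-\la$. By \eqref{e:I1} we can choose representatives $x_n$ with $(N-\la)x_n\to0$. As $\|x_n\|\ge1$, \eqref{e:pos} gives $\liminf_n[\wh x_n,\wh x_n]\ge\delta$. Hence $\la\in\Omega_+(\wh N)$. By \eqref{e:I2}, $(N^+-\ol\la)x\in\cI$ implies $x\in\cI$, so $\wh N^+-\ol\la$ is injective. Corollary \ref{c:two} now shows that a small closed disk $D\subset U$ centered at $\la$ is of two-sided positive type for $\wh N$. Let $\wh E$ be the local spectral function from Theorem \ref{t:p}, and let $\cM\subset\cI^\gperp$ be the preimage of $\wh E(D)\wh\cH$.

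For $z\in U\setminus D$ the operator $N-z$ is bijective on $\cI$ and on $\cM/\cI$, hence on $\cM$. So $\sigma(N|\cM)\cap D$ is open and closed in $\sigma(N|\cM)$. The corresponding Riesz subspace is zero by assumption, and thus $N-\la$ is bijective on $\cM$. By (S5) for $\wh E$ it is also bijective on $\cI^\gperp/\cM$, and therefore on $\cI^\gperp$. The spaces $\cI^\gperp$ and $\cH/\cI$ are dual to each other under $\product$, so $N^+-\ol\la$ is bijective on $\cH/\cI$. In view of \eqref{e:I2} it maps $\cH$ onto $\cH$. This means that $N-\la$ is bounded below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We construct $E$ on all of $\fB(\Omega_+(N))$ and prove the three assertions in turn. The final statement of the theorem is contained in Theorem \ref{t:defect}.

{\bf 1.} Let $K\subset\Omega_+(N)$ be compact. By Lemma \ref{l:max} the subspace $\cL_K$ exists and is $N^+$-invariant. Let $G$ be the compression of $J$ to $\cL_K$, $S=N|\cL_K$ and $T=N^+|\cL_K$. The hypothesis of Lemma \ref{l:fourier} holds for $\la\in K$ by \eqref{e:pos}, and for $\la\notin K$ because $S-\la$ is invertible. Hence $\cL_K$ is uniformly positive, and $N|\cL_K$ is a normal operator in the Hilbert space $(\cL_K,\product)$. Let $F_K$ be its spectral measure and $P_K$ the $\product$-selfadjoint projection onto $\cL_K$. For Borel sets $\Delta\subset K$ put
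$$
E(\Delta):=F_K(\Delta)P_K.
$$
If $K\subset K'$, then $\cL_K\subset\cL_{K'}$ reduces $N|\cL_{K'}$, and $F_{K'}(K)\cL_{K'}\subset\cL_K$ by maximality. Hence $F_{K'}(K)\cL_{K'}=\cL_K$ and $F_{K'}|\cL_K=F_K$. So $E(\Delta)$ does not depend on $K$.

Since $\sigma(N|\cL_K)=\sap(N|\cL_K)\subset\sap(N)$, we have
\begin{equation}\label{e:supp}
E(\Delta)=E(\Delta\cap\sap(N)).
\end{equation}
The properties (S1), (S2), (S4) and (S6) follow from those of $F_K$. An operator that commutes with $N$ leaves $\cL_K$ invariant, and its restriction commutes with $F_K$ by Fuglede's theorem. Uniqueness holds because a $\product$-selfadjoint projection is determined by its range and a finite complex Borel measure on $K$ by its values on compact sets. This proves (i).

{\bf 2.} Put $\cH':=(I-E(\Delta))\cH$ and $N':=N|\cH'$. Then $N'$ is normal in the Krein space $\cH'$, and $\Omega_+(N)\subset\Omega_+(N')$. As $N|E(\Delta)\cH$ is normal in a Hilbert space, $N$ and $N'$ have the same defect on $\Omega_+(N)$.

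Let $\la\notin\ol{\sap(N)\setminus\Delta}$. We claim that $\la\notin\sap(N')$, and may assume that $\la\in\sap(N)$. Then $\la\in\Delta$, and there is a disk $U\subset\Omega_+(N)$ around $\la$ with $U\cap\sap(N)\subset\Delta$. By \eqref{e:supp} we have $\cL_K\subset E(\Delta)\cH$ for all compact $K\subset U$. Hence $N'$ satisfies the assumptions of Lemma \ref{l:finite} on $U$, and \eqref{e:S5} follows. If $\la$ is an interior point of $\Delta$, then $N'-\la$ is bounded below by \eqref{e:S5}, so its range has codimension $d(\la)$. This proves (ii).

{\bf 3.} If the defect is zero on $\cS$, then $\cS$ is of two-sided positive type by Theorem \ref{t:defect}. The local spectral function from Theorem \ref{t:p} equals $E$ by the uniqueness in (i). Conversely, let $E'$ be a local spectral function on the open set $\cS$, and let $D\subset\cS$ be a closed disk with center $\la$. By (S4) and (S5) we have $E'(D)\cH\subset\cL_D$ and $(I-E'(D))\cH\subset\ran(N-\la)$. So $\cH=\cL_D+\ran(N-\la)$, which gives $\cK_\la^+\cap\cL_D^\gperp=\{0\}$. Since $P_D$ commutes with $N^+$, it follows that $\cK_\la^+\subset\cL_D$. Thus $\cK_\la^+$ is positive, and $d(\la)=0$ by Theorem \ref{t:defect}.
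\end{proof}

\section{Sets which are of positive but not of two-sided positive type}\label{s:ex}
The first example shows that every positive defect occurs, and that neither (S3) nor (S5) can be added to Theorem \ref{t:main}(ii).

\begin{ex}\label{ex:shift}
Let $V$ be a unilateral shift of multiplicity $m\ge1$, finite or infinite, in a Hilbert space $\cG$. Equip $\cH=\cG\oplus\cG\oplus\C$ with the inner product $[x,y]=(x_1,y_2)+(x_2,y_1)+x_3\ol{y_3}$, and put
$$
N=V\oplus I\oplus0,\qquad\text{so that}\qquad N^+=I\oplus V^*\oplus0.
$$
Then $N$ is normal. For $|\la|<1$ the operator $N-\la$ is bounded below on the first two summands. Hence $B_1(0)$ is of positive type and $0\in\sigma_+(N)$. The defect is $\dim\ker V^*=m$, and therefore
$$
0\in\sigma_+(N)\setminus\sigma_{++}(N).
$$
Here $E(\{0\})$ is the projection onto the third summand. For $0\ne h\in\ker V^*$ the operator $x\mapsto(0,0,(x_1,h))$ commutes with $N$ but not with $E(\{0\})$. Moreover, $B_1(0)\subset\sigma(N|(I-E(\Delta))\cH)$ for all $\Delta\in\fB(B_1(0))$.
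\end{ex}

In this example the point $0$ can still be split off, in accordance with \eqref{e:S5}. One might expect that \eqref{e:S5} holds for every defect. The next theorem shows that it does not.

\begin{thm}\label{t:counter}
Let $\Sigma\subset\ol{B_1(0)}$ be any non-empty compact set. There is a bounded normal operator $N$ in a separable Krein space with the following properties.
\begin{itemize}
\item[\rm(a)] The disk $B_2(0)$ is of positive type, and $\sigma_+(N)\cap B_2(0)=\Sigma$.
\item[\rm(b)] There is no $N$-invariant subspace $\cM\ne\{0\}$ with $\sigma(N|\cM)\subset B_2(0)$.
\end{itemize}
In particular, $E=0$ on $B_2(0)$, and \eqref{e:S5} fails for $\Delta=\Sigma$.
\end{thm}
\begin{proof}
{\bf 1.} We first construct a positive eigenvector which disappears under an arbitrarily small normal perturbation. Let $\cG$ be a Hilbert space with orthonormal basis $e,f_i,g_j,p_{ij},q_{ij}$ $(i,j\ge1)$. We make it a Krein space by means of the fundamental symmetry that fixes $e$ and exchanges $f_i\leftrightarrow g_i$ and $p_{ij}\leftrightarrow q_{ji}$. For $0\le\veps\le1$ define $M_\veps$ by
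$$
e\mapsto\veps f_1,\qquad f_i\mapsto f_{i+1},\qquad g_j\mapsto p_{1j}+\tfrac{\veps^2}2q_{1j},\qquad p_{ij}\mapsto p_{i+1,j},\qquad q_{ij}\mapsto q_{i+1,j}.
$$
The following table lists $M_\veps^+x$ and the common value of $M_\veps M_\veps^+x$ and $M_\veps^+M_\veps x$ for each basis vector $x$.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccc}
x&e,\ f_i&g_1&g_{j+1}&p_{i1}&q_{i1}&p_{i,j+1}&q_{i,j+1}\\\hline
M_\veps^+x&0&\veps e&g_j&\frac{\veps^2}2f_i&f_i&p_{ij}&q_{ij}\\
\text{both products}&0&\veps^2f_1&p_{1j}+\frac{\veps^2}2q_{1j}&\frac{\veps^2}2f_{i+1}&f_{i+1}&p_{i+1,j}&q_{i+1,j}
\end{array}
$$
Hence $M_\veps$ is normal. We have $\|M_\veps-M_0\|\le\veps$ and $M_0e=0$, and $M_0$ maps $\{e\}^\perp=\{e\}^\gperp$ isometrically into itself.

The images of the basis vectors under $M_\veps$ are mutually orthogonal and have norm at least $\veps$. They lie in the closed span of the $f_i,p_{ij},q_{ij}$, on which $M_\veps$ acts as an isometry. Therefore
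\begin{equation}\label{e:powers}
\|M_\veps^nx\|=\|M_\veps x\|\ge\veps\|x\|\qquad\text{for all }n\ge1,\ x\in\cG.
\end{equation}
For $\veps>0$ and $z\in\sap(M_\veps)$ this gives $|z|^n\ge\veps$ for all $n$, so $|z|\ge1$.

{\bf 2.} Choose a sequence $(\mu_k)$ in $\Sigma$ such that every point of $\Sigma$ is the limit of a subsequence. In the Krein space $\cH=\bigoplus_{k\ge1}\cG$ put
$$
N:=\bigoplus_{k\ge1}(\mu_k+3M_{1/k}),\qquad N_0:=\bigoplus_{k\ge1}(\mu_k+3M_0).
$$
The operator $N$ is bounded and normal. If $e_k$ denotes the vector $e$ in the $k$-th summand, then $\|(N-\mu_k)e_k\|=3/k$. Thus $\Sigma\subset\sap(N)$.

Let $|\la|<2$ and let $(x_n)$ be an approximate eigensequence for $N-\la$. As $|\la-\mu_k|<3$, each summand of $N-\la$ is bounded below. So each coordinate of $x_n$ tends to zero in norm. The $k$-th summand of $N-N_0$ has norm at most $3/k$, whence $(N-N_0)x_n\to0$ and $(N_0-\la)x_n\to0$. Let $\cH_1$ be the closed span of the $e_k$. It reduces $N_0$, and $N_0-\la$ is bounded below by $2-|\la|$ on $\cH_1^\perp$. Hence the distance of $x_n$ from $\cH_1$ tends to zero. On $\cH_1$ the two inner products agree and $N_0e_k=\mu_ke_k$. We conclude that $[x_n,x_n]\to1$ and $\la\in\Sigma$, which proves (a).

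Let $\cM$ be $N$-invariant with $\sigma(N|\cM)\subset B_2(0)$, and let $x\in\cM$ have the coordinates $x^{(k)}$. The spectral radius of $(N-\mu_k)|\cM$ is less than $3$. By \eqref{e:powers},
$$
\tfrac1k\|x^{(k)}\|\le3^{-n}\|(N-\mu_k)^nx\|\to0\qquad(n\to\infty).
$$
So $x=0$, and (b) is proved.
\end{proof}

\section{Sets which are of type $\pi_+$}\label{s:pi}
Following \cite{ajt,pt}, we call a set \emph{of type $\pi_+$} if for each of its points $\la$ there is a subspace of finite codimension in which every approximate eigensequence for $N-\la$ satisfies $\liminf_n[x_n,x_n]>0$. The argument of Lemma \ref{l:basic} shows that this holds at $\la$ if and only if \eqref{e:pos} holds on a subspace of finite codimension for some $\delta,b>0$. Equivalently,
\begin{equation}\label{e:calkin}
J+b(N-\la)^*(N-\la)\gg0\quad\text{modulo compact operators, for some }b>0.
\end{equation}
We use the following fact from \cite[Section 3]{pt}: a point $\la$ of type $\pi_+$ belongs to $\Omega_+(N)$ if and only if $\cK_\la$ is positive. Here a subspace is \emph{positive} if $[x,x]>0$ for all its non-zero elements; the zero subspace is included.

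A subspace is called \emph{almost Pontryagin} if it contains a uniformly positive subspace of finite codimension. For $Z\subset\Omega$ let $\fB(\Omega,Z)$ consist of those $\Delta\in\fB(\Omega)$ whose boundary does not meet $Z$.

\begin{thm}\label{t:pi}
For a domain $\Omega$ the following statements are equivalent.
\begin{itemize}
\item[\rm(a)] $\Omega$ is of type $\pi_+$, and there is a point $\la_0\in\Omega$ such that $\ker(N-\la_0)$ and $\ker(N^+-\ol{\la_0})$ are positive.
\item[\rm(b)] There are a set $Z\subset\Omega$ without accumulation points in $\Omega$ and a projection-valued mapping $E$ on $\fB(\Omega,Z)$ satisfying {\rm(S1)--(S5)} on this system, such that $E(\Delta)\cH$ is almost Pontryagin for all $\Delta$ and uniformly positive if $\Delta\cap Z=\varnothing$.
\end{itemize}
In this case one can take $Z=\Omega\setminus\Omega_+(N)$. In particular, {\rm(b)} holds on each domain of type $\pi_+$ which meets $\rho(N)$.
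\end{thm}
\begin{proof}
In steps 1--3 we assume (a) and put $Z:=\Omega\setminus\Omega_+(N)$. Step 1 adapts the argument for selfadjoint operators from \cite{ajt,pt}.

{\bf 1.} We show that $Z$ does not accumulate in $\Omega$. Let $\zeta\in Z$. Then $\cK_\zeta$ is not positive. Its isotropic part $\cK_\zeta\cap\cK_\zeta^\gperp$ is finite-dimensional, because $\zeta$ is of type $\pi_+$. It is $N^+$-invariant and contains $(N^+-\ol\zeta)\cK_\zeta$. If the isotropic part is non-zero, it contains an eigenvector of $N^+$. If it is zero, then $N^+=\ol\zeta$ on $\cK_\zeta$. In both cases we find $x_\zeta\ne0$ and $\zeta'\in\C$ with
$$
Nx_\zeta=\zeta x_\zeta,\qquad N^+x_\zeta=\ol{\zeta'}x_\zeta,\qquad[x_\zeta,x_\zeta]\le0.
$$
For $\eta\in Z$ we have $(\eta-\zeta')[x_\eta,x_\zeta]=0$.

Suppose that distinct points $\zeta_n\in Z$ converge to $\la\in\Omega$. Passing to a subsequence, we may assume that $\zeta_n\ne\zeta_m'$ for $m<n$. The vectors $x_{\zeta_n}$ are then mutually $\product$-orthogonal, so their closed span $\cM$ is non-positive and $N$-invariant. Since $\la$ is of type $\pi_+$, the operator $(N-\la)|\cM$ is bounded below on a subspace of finite codimension, and hence is semi-Fredholm. By \cite[Theorem IV.5.31]{ka}, $\dim\ker((N-z)|\cM)$ is constant for $z$ in a punctured neighborhood of $\la$. The constant is not zero, so this punctured neighborhood lies in $Z$ once it is small enough. Therefore the set of accumulation points of $Z$ in $\Omega$ is both open and closed in $\Omega$. It does not contain $\la_0$, which lies in the open set $\Omega_+(N)$. Hence it is empty.

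{\bf 2.} The set $\Omega\setminus Z$ is a domain of positive type, and $d(\la_0)=0$ by Theorem \ref{t:defect}. By Theorem \ref{t:main}, $N$ has a local spectral function $E_0$ of positive type on $\Omega\setminus Z$. Given $\Delta\in\fB(\Omega,Z)$, choose a compact set $W\subset\Omega\setminus Z$ whose interior contains $\partial\Delta$. By (S5) the spectrum of $N_W:=N|(I-E_0(W))\cH$ does not meet $\partial\Delta$. Let $Q_W(\Delta)$ be the Riesz projection of $N_W$ for $\Delta\cap\sigma(N_W)$, and put
$$
E(\Delta):=E_0(\Delta\cap W)+Q_W(\Delta)(I-E_0(W)).
$$
If $W$ is enlarged to $W'$, then $N_W$ is the direct sum of $N_{W'}$ and $N|E_0(W'\setminus W)\cH$. The Riesz projection of the latter operator for $\Delta$ is given by $E_0(\Delta\cap(W'\setminus W))$. So $E(\Delta)$ does not depend on $W$. Taking $W$ with $\ol\Delta$ in its interior, we see that $E(\Delta)=E_0(\Delta)$ if $\Delta\cap Z=\varnothing$.

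One set $W$ serves for finitely many $\Delta$. Hence (S1), (S3)--(S5) and finite additivity follow from the same properties of $E_0$ and of the Riesz projections. In a countable disjoint union as in (S2) only finitely many members meet $Z$, and on the remaining part $E$ equals $E_0$. This gives (S2).

{\bf 3.} We show that $\cM:=E(\Delta)\cH$ is almost Pontryagin, and may assume that $\dim\cM=\infty$. By (S3), $\cM$ is invariant under $N$ and $N^+$. Let $G$ be the compression of $J$ to $\cM$, $S=N|\cM$ and $T=N^+|\cM$. For each $\la\in\C$ there is $b>0$ such that $G+b(S-\la)^*(S-\la)\gg0$ modulo compact operators. For $\la\in\Omega$ this follows by compressing \eqref{e:calkin}, and for $\la\notin\Omega$ from (S4). We apply Lemma \ref{l:fourier} to the images of $G,S,T$ in a faithful unital $*$-representation of the Calkin algebra of $\cM$. It shows that the essential spectrum of $G$ lies in $(0,\infty)$. For small $\veps>0$ the spectral subspace of $G$ for $[\veps,\infty)$ is then uniformly positive and of finite codimension in $\cM$.

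{\bf 4.} Now assume (b). For $\la\in\Omega$ choose a disk $\Delta\in\fB(\Omega,Z)$ around $\la$ and a uniformly positive subspace $\cM_0$ of finite codimension in $E(\Delta)\cH$. If $(x_n)$ is an approximate eigensequence for $N-\la$ in $\cM_0\dotplus(I-E(\Delta))\cH$, then $(I-E(\Delta))x_n\to0$ by (S5), and so $\liminf_n[x_n,x_n]>0$. Thus $\Omega$ is of type $\pi_+$. By Theorem \ref{t:p} the set $\Omega\setminus Z$ is of two-sided positive type, and any of its points can serve as $\la_0$.
\end{proof}

\begin{cor}\label{c:corner}
Let $P_\pm=\frac12(I\pm J)$ and $N_-:=P_-N|P_-\cH$, and assume that $P_-NP_+$ is compact. Then statement {\rm(b)} of Theorem \ref{t:pi} holds on every component of the set
$$
\{\la\in\C:N_--\la\text{ is Fredholm}\}
$$
which meets $\rho(N)$, in particular on the unbounded component.
\end{cor}
\begin{proof}
Let $N_--\la$ be Fredholm and $N':=N-P_-NP_+$. There is $c>0$ such that $\|(N'-\la)x\|\ge\|(N_--\la)P_-x\|\ge c\|P_-x\|$ for all $x$ in a subspace of finite codimension. Since $[x,x]=\|x\|^2-2\|P_-x\|^2$, condition \eqref{e:calkin} holds for $N'$ and hence for $N$.
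\end{proof}

The corollary applies to every normal operator which is a compact perturbation of a fundamentally reducible operator, the situation studied in \cite{aj}. If $\dim P_-\cH<\infty$, the component is all of $\C$. We then recover the existence of a spectral function in Pontryagin spaces \cite{ls} and the identity $\sigma_+(N)=\sigma_{++}(N)$ in these spaces \cite[Proposition 4.7]{p}.

\section{Concluding remarks}
On a domain of positive type the only obstruction to a local spectral function is the defect, and it can be read off at any single point. The uniformly positive spectral subspaces exist regardless of the defect. They account for the whole approximate point spectrum in the domain if the defect is finite, and Theorem \ref{t:counter} shows that finiteness cannot be dropped. For infinite defect \eqref{e:S5} sometimes holds (Example \ref{ex:shift}), and we have not characterized when. The results for negative type and type $\pi_-$ follow on replacing $\product$ by $-\product$.

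\end{document}
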